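\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks

\begin{document}

\title[The least degree in the real Jacobian conjecture]{The least degree of a non-injective polynomial local diffeomorphism of the plane is ten}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a non-injective polynomial local diffeomorphism $F=(p,q):\R^2\to\R^2$ of degree $10$, and we prove that no smaller degree is possible. More precisely, given $m\le n$, there is such a map with $\deg p\le m$ and $\deg q\le n$ if and only if either $m\ge10$, or $m\ge7$ and $n\ge11$.
\end{abstract}

\maketitle

\section{Introduction}
According to the \emph{real Jacobian conjecture}, a polynomial map $F=(p,q):\R^2\to\R^2$ whose Jacobian determinant $J(p,q)=p_xq_y-p_yq_x$ has no zeros should be injective. Pinchuk \cite{P} found counterexamples, and the best degrees in his family are $(10,25)$, see \cite{C}. Fernandes \cite{F} lowered them to $(10,15)$, and Braun and Fernandes \cite{BF} to $(9,15)$. Braun, Fernandes, Gwo\'zdziewicz and Or\'efice-Okamoto \cite{BFGO} gave an example of degrees $(7,29)$.

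In the opposite direction, Kowalczyk \cite{K} excluded the degrees $(7,n)$ with $n$ even and prime to $7$. We shall use the following result, whose last case was settled in \cite{BFGO}.

\begin{theorem}[\cite{BFGO}]\label{six}
A polynomial local diffeomorphism $(p,q):\R^2\to\R^2$ with $\deg p\le6$ is injective.
\end{theorem}

Here we determine all the degree bounds under which the conjecture holds.

\begin{theorem}\label{main}
Let $m\le n$. There is a non-injective polynomial local diffeomorphism $(p,q):\R^2\to\R^2$ with $\deg p\le m$ and $\deg q\le n$ if and only if either $m\ge10$, or $m\ge7$ and $n\ge11$. In particular, the least degree of such a map is $10$.
\end{theorem}

Sections \ref{s10} and \ref{s711} give examples of degrees $(10,10)$ and $(7,11)$, and Section \ref{smin} excludes $\deg p\le9$, $\deg q\le10$. As in \cite{P,F}, the examples are built from the auxiliary polynomial $1-xy$, and squares are used to prove that the Jacobian is positive. Section \ref{smin} uses the classical parametrization of asymptotic values (see \cite{Pe}) and the idea of \cite{G} that leading forms of the Jacobian cannot change sign.

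\section{Construction of the Example of Degree 10}\label{s10}
We put
$$
t=1-xy,\qquad \ell=x-6y,\qquad \sigma=x+6y,\qquad z=t\ell,\qquad e=z-1,
$$
and
\begin{align*}
\psi&=e^3+t(9e^2-30e+30)-24t^3e+39t^4,\\
M&=(8+3t^2)e^2+30t(3t-1)e-18t^2(1+11t-6t^2+4t^3).
\end{align*}
Our example is
\begin{equation}\label{ex10}
p=\ell\psi+4M,\qquad q=\sigma\psi .
\end{equation}
Both polynomials have degree $10$. We write $j=J(p,q)/4$, $X=ze^2$ and
$$
S=t^2\sigma^2=z^2+24t^2(1-t)\ge0 .
$$

\begin{proposition}\label{formula}
For $t\ne0$ we have
\begin{align}
j&=g_6X^2+g_5Xe^2-120t^{-1}Xe+g_4e^4+g_3e^3+g_2e^2+g_1e+g_0\label{j1}\\
&=g_6S^3+(a_2+b_2z)S^2+(a_1+b_1z)S+a_0+b_0z,\label{j2}
\end{align}
where
{\small
\begin{align*}
g_6&=16t^{-2}-18t^{-1}+60,\qquad g_5=-132t^{-1}+447+675t,\\
g_4&=633+186t+5355t^2-3240t^3,\\
g_3&=828-4944t-5058t^2+954t^3-20925t^4,\\
g_2&=612-8124t-1980t^2+18630t^3+35127t^4-65718t^5+51840t^6,\\
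g_1&=-2448t+28296t^2-70614t^3-232110t^4+501606t^5-349488t^6+113400t^7,\\
g_0&=21600t^2-62586t^3+466722t^4-607608t^5+459432t^6\\
&\qquad-530064t^7+497259t^8-207360t^9,\\
a_2&=1080t^3-261t^2-66t-1947+300t^{-1}+96t^{-2},\\
a_1&=108378t^5-86274t^4-7560t^3+125532t^2-4668t-4410+150t^{-1}+16t^{-2},\\
a_0&=1755675t^8-2743848t^7+1706184t^6+553932t^5-1179324t^4\\
&\qquad-33552t^3+55881t^2-3762t+33,\\
b_2&=675t+207-60t^{-1}-64t^{-2},\\
b_1&=11475t^4-8550t^3-39294t^2-1830t+3810-360t^{-1}-64t^{-2},\\
b_0&=-275400t^6-220590t^5+382509t^4+4140t^3-67554t^2+6003t+711-12t^{-1}.
\end{align*}}
\end{proposition}
\begin{proof}
Regard $\chi=\psi/t$ and $p=z\chi+4M$ as functions of $(z,t)$. Since $q=t\sigma\chi$, $(t\sigma)^2=S$ and $J(z,t)=-t\sigma$, the chain rule gives
$$
J(p,q)=p_t\,(S\chi_z+z\chi)-p_z\,\big(S\chi_t+(24t-36t^2)\chi\big).
$$
Expanding gives \eqref{j1}. Substituting $e=z-1$ and $z^2=S+24t^2(t-1)$ gives \eqref{j2}.
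\end{proof}

The \emph{Bernstein coefficients} from $a$ to $b$ of a polynomial of degree $n$ in $t$ are its coefficients in the basis $\binom nk s^k(1-s)^{n-k}$, where $t=a+(b-a)s$. Its values between $a$ and $b$ are convex combinations of them.

\begin{theorem}\label{pos10}
The map \eqref{ex10} satisfies $J(p,q)>0$ on $\R^2$.
\end{theorem}
\begin{proof}
For $t=0$ we let $t\to0$ in \eqref{j1} and get $j=16\ell^2-12\ell+417>0$. The other points are divided into six cases.

\emph{Case 1: $t=-u<0$.} Put $A=150+1900u^2$ and $B=100+6000u-18000u^3+34000u^5$. By \eqref{j1}, $j-12z^2e^2(e/u+5)^2$ is the sum of the three binary forms
\begin{gather*}
(4u^{-2}+18u^{-1}+60)X^2+(12u^{-1}+447-675u)Xe^2+Ae^4,\\
(g_4-300-A)e^4+(g_3-600)e^3+Be^2,\qquad (g_2-300-B)e^2+g_1e+g_0
\end{gather*}
in $(X,e^2)$, $(e^2,e)$ and $(e,1)$. Each has a positive diagonal coefficient. The negatives $\Delta_i$ of their discriminants satisfy
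{\small
\begin{align*}
\Delta_1&=2256u^{-2}+72u^{-1}-117209+740250u+375u^2,\\
10^{-6}\Delta_2&\ge u(2-26u+85u^2)+u^3(4+11u-20u^2)^2\\
&\qquad+u^3(20-4u+3u^2)+u^5(9-32u+29u^2),\\
10^{-6}\Delta_3&\ge u^3(98-390u+1070u^2)\\
&\qquad+10^3u^7(72+115u-21u^2-163u^3-148u^4-5u^5+122u^6+116u^7),
\end{align*}}
where the inequalities hold coefficient by coefficient. The quadratic factors that are not squared have no real roots. The inequality of the means gives $\Delta_1>0$. It also shows that the last bracket is positive, on bounding $u^2,u^3$ by means of $u$ and $u^6$, and $u^4,u^5$ by means of $1$ and $u^7$. So the three forms are positive definite.

\emph{Case 2: $0<t\le1/3$.} Here $j$ is the value at $v=(X/t,e^2,e,t)$ of
\begin{multline*}
t^2g_6v_1^2+tg_5v_1v_2-120v_1v_3-700v_1v_4+g_4v_2^2+(g_3+700)v_2v_3\\
-22000\,t\,v_2v_4+(g_2+700+22000t^2)v_3^2+t^{-1}g_1v_3v_4+t^{-2}g_0v_4^2 .
\end{multline*}
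This has degree $7$ in $t$, and its Bernstein coefficients from $0$ to $1/3$ are eight quadratic forms in $v$. On completing squares in the order $v_1,\dots,v_4$, the four pivots of each of them exceed $14$, $360$, $140$ and $1400$, respectively. So all eight are positive definite.

\emph{Case 3: $1/3\le t\le1$, or $1\le t\le3/2$ and $z\ge0$.} Put $\kappa=e/t-2$. In the second range $\kappa\ge-3$. The functions
$$
j/t^2\qquad\text{and}\qquad j/t^2-60t^4S(7\kappa-1)^2
$$
are polynomials in $(\kappa,t)$ of degree $7$ in $t$. We take the Bernstein coefficients of the first from $1$ to $1/3$, and of the second from $1$ to $3/2$. They are sextics $\rho=\sum\rho_i\kappa^i$, listed with rounded coefficients in the two halves of the following table.
{\small
$$
\begin{array}{rrrrrrr}
\rho_0&\rho_1&\rho_2&\rho_3&\rho_4&\rho_5&\rho_6\\ \hline
3003&-17790&49885&55151&18402&1802&58\\
3337&-15913&46828&40654&12320&1163&37.2\\
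5946&-15636&36364&27825&7901&723&23.3\\
9647&-18286&24016&17724&4842&434&14.3\\
12577&-20301&13446&10544&2837&251&8.66\\
15189&-19235&6192&5902&1596&142&5.24\\
16717&-15739&2052&3135&869&79.0&3.14\\
17264&-11518&125&1593&462&43.6&1.85\\ \hline
2463&-10590&28405&38351&15462&1802&58\\
2110&-10703&27672&42444&18764&2282&73.6\\
3064&-12154&24892&44825&22476&2873&93.0\\
5875&-15111&20508&44057&26517&3599&117\\
10922&-18803&16574&38084&30726&4482&147\\
17731&-20512&18299&24052&34830&5548&183\\
23152&-14110&36636&-1888&38408&6827&226\\
16788&11695&92468&-44804&40847&8349&279
\end{array}
$$}
In rows $6$, $7$, $8$ we have $4|\rho_1|^3<27\rho_0^2\rho_3$, and in all other rows
$$
\frac{\rho_1^2}{4\rho_0}+\frac{\min(\rho_3,0)^2}{4\rho_4}<\rho_2 .
$$
Hence $\rho>0$ for $\kappa\ge0$. In the upper half we write
$$
\rho=\rho_6\kappa^2\Big(\kappa^2+\frac{\rho_5}{2\rho_6}\kappa+\frac{\rho_3}{\rho_5}\Big)^2+a\kappa^4+b\kappa^2+\rho_1\kappa+\rho_0 .
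$$
Every row has $a>0$ and $27a\rho_1^2+4b^3>0$, so $\rho>0$ for $\kappa\le0$. In the lower half, the Bernstein coefficients of each $\rho$ from $0$ to $-3/2$ and from $-3/2$ to $-3$ are positive. All these inequalities hold with margins larger than the rounding errors.

\emph{Case 4: $3/2\le t\le5$ and $z\ge0$.} From $S\ge0$ we get
$$
\kappa\ge\sqrt{24(t-1)}-1/t-2\ge2t-5/2 .
$$
The second inequality holds at both endpoints, and hence throughout by concavity. So $t=3/2+s$ and $\kappa=1/2+2s+r$ with $r,s\ge0$. When $j/t^2$ is expanded in $r$ and $s$, it has no negative coefficient, and its constant term is positive.

\emph{Case 5: $t\ge5$ and $z\ge0$.} Here $g_6,a_2,b_2,b_1$ are positive, and
$$
b_0\ge-320000t^6,\quad a_1\ge160000t^4,\quad a_0>960000t^8,\quad z\le\frac{z^2+t^4}{2t^2}\le\frac S{2t^2}+3t^2 .
$$
Thus $j>0$ by \eqref{j2}.

\emph{Case 6: $t\ge1$ and $z\le0$.} Put $w=50(20t^3-37t^2+22t-4)$. By \eqref{j2},
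\begin{multline*}
j=6S\big(3S+(19t+5)z-120t\big)^2+w\big(S+6(t+1)z\big)^2+(g_6-54)S^3\\
+(\alpha_2-\beta_2z)S^2+(\alpha_1-\beta_1z)S+\alpha_0+b_0z,
\end{multline*}
where
{\small
\begin{align*}
\alpha_2&=80t^3-577t^2+2014t-1897+300t^{-1}+96t^{-2},\\
\alpha_1&=t^3(20394t^2-67050t+73800)+37332t^2-29868t+2790+150t^{-1}+16t^{-2},\\
\alpha_0&=a_0-864t^2(t-1)(t+1)^2w,\\
\beta_2&=9t-27+60t^{-1}+64t^{-2},\\
\beta_1&=t^2(525t^2-1650t+2934)+5430t-6210+360t^{-1}+64t^{-2}.
\end{align*}}
The polynomials $w$, $\alpha_0$ and $-b_0$ have positive coefficients in powers of $t-1$. The function $\alpha_2$ increases from $\alpha_2(1)=16$. Completing a square shows that $g_6-54$, $\alpha_1$, $\beta_2$ and $\beta_1$ are positive for $t\ge1$. Hence $j>0$.
\end{proof}

\begin{corollary}\label{c10}
The map \eqref{ex10} is a non-injective polynomial local diffeomorphism of degree $10$.
\end{corollary}
\begin{proof}
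We have $\psi(0,0)=131$ and $\psi(1,1)=-1$, so $\psi$ vanishes at some point $P$. As $dq(P)\ne0$, we have $\sigma(P)\ne0$. The involution $(x,y)\mapsto(-6y,-x/6)$ preserves $t$ and $\ell$ and changes the sign of $\sigma$. It therefore sends $P$ to a different point with the same image.
\end{proof}

\section{Construction of the Example of Degrees 7 and 11}\label{s711}
We keep $t=1-xy$ and put $U=xt$, $V=yt$, $C=U-2V-2$ and $G=C+1$.

\begin{theorem}\label{t711}
The polynomials $p=(t^2-V)C$ and
$$
q=tU(4C^2-1)+\tfrac12t^2U+(9tV+3V-2t)CG+yG^3+3V-2t^3C
$$
have degrees $7$ and $11$ and satisfy $J(p,q)>0$. The map $(p,q)$ sends both $(1,1)$ and $(2,0)$ to $(0,-1)$.
\end{theorem}
\begin{proof}
Only the positivity needs an argument. We have $UV=t^2(1-t)$, $y=V/t$ and
\begin{gather*}
J(p,t)=2V(1-t^2)+4V^2-t^2U,\qquad J(p,C)=tC(2U+4V+3t-2),\\
J(p,V)=5t^4-4t^3+3t(2-t)V+4tV^2 .
\end{gather*}
The product rule then gives, for every $\mu\in\R$,
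$$
J(p,q)=2v_1^2+v_2^2+20v_3^2+(6-\mu)v_3v_4+(51-\mu)v_4^2+9v_5^2+t\sum_{i=1}^5k_iv_i+t^2\phi,
$$
where
\begin{align*}
v_1&=yG^2-tV,&k_1&=t-2-C,\\
v_2&=V(2G+5tC-t),&k_2&=-t,\\
v_3&=tC(U-V+t-1),&k_3&=2t^2+3t-2-(3+6t)C,\\
v_4&=tCV,&k_4&=1-16t+6t^2+\big(18-23t-\mu(1-t)\big)C,\\
v_5&=tV,&k_5&=-1+12t-7t^2,
\end{align*}
\begin{multline*}
\phi=\big(4+3t-2t^2+\mu t^2(1-t)\big)C^2+\big(3-11t+\tfrac52t^2+8t^3\big)C\\
+2-3t+7t^2-10t^3+7t^4 .
\end{multline*}
For $t=0$ this gives $J(p,q)=2y^2>0$. Otherwise we take $\mu=16$ if $t\le1$, and $\mu=-14$ if $t>1$. In both cases the quadratic terms in $v_3,v_4$ add up to at least $15v_3^2+30v_4^2$. Completing squares,
\begin{align*}
120\,t^{-2}J(p,q)&\ge120\phi-15k_1^2-30k_2^2-2k_3^2-k_4^2-4k_5^2\\
&=c_2C^2+2c_1C+c_0,
\end{align*}
with $c_0=167-148t-107t^2-360t^3+600t^4$. Since $c_0(1)>0$, it is enough to prove that $\Delta=c_0c_2-c_1^2$ is positive.

For $t=1+u>1$ we have
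$$
c_2=398+974u+1679u^2+1680u^3,\qquad c_1=144+904u+1592u^2+726u^3,
$$
and all the coefficients of $\Delta$ in $u$ are positive. For $t\le1$ we have $c_2=443+316t+1559t^2-1920t^3$ and $c_1=136-612t+74t^2+546t^3$, so
\begin{multline*}
\Delta=55485+153672t-228488t^2-802600t^3+932215t^4\\-247008t^5+1328484t^6-1152000t^7 .
\end{multline*}
If $t\le0$, comparing coefficients gives $\Delta>10^4(t+3/8)^2(37-80t)\ge0$. If $0\le t\le1$, we write $\Delta=\sum d_kt^k(1-t)^{7-k}$, where $d_0,\dots,d_7$ are
$$
55485,\ 542067,\ 1858729,\ 2302015,\ 452350,\ -1080578,\ 588700,\ 39760 .
$$
Then $\Delta>0$ because $|d_5|<2\sqrt{d_4d_6}+2\sqrt{d_3d_7}$.
\end{proof}

\section{Minimality of the Degrees}\label{smin}
In this section we suppose that $F=(p,q)$ is not injective, that $J(p,q)>0$, and that $\deg p\le9$ and $d=\deg F\le10$. We shall reach a contradiction. A \emph{member} is the composition of $F$ with a non-constant affine function. By Theorem \ref{six}, every member has degree at least $7$. We denote by $f$ a generic member. Note that $F$ is unbounded on each half of a line or a parabola, since otherwise it would be constant there.

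After a linear change of variables, $f$ is a constant times $\prod_{i=1}^d(y-y_i)$, where the \emph{roots} $y_i$ are complex Puiseux series in descending powers of $x$, of degree at most $1$. A \emph{tentacle} $T$ is a family of curves
$$
y=\varphi+\xi|x|^\theta\quad(\xi\in\R),\qquad\text{with } x\to+\infty\ \text{ or with }\ x\to-\infty,
$$
along which $F$ tends to a non-constant polynomial $\gamma(\xi)$. Here $\theta$ is rational, and $\varphi$ is a finite real combination of powers of $|x|$ with rational exponents in $(\theta,1]$. We put $l=\deg\gamma$, and let $c$ be the least common denominator of the exponents of $\varphi$.

For $\vartheta\ge\theta$, the order of growth of $F$ on a generic curve $y=\varphi+\xi|x|^\vartheta$ is
$$
H(\vartheta)=\sum_i\max\{\vartheta,\deg(y_i-\varphi)\}.
$$
So $H(\theta)=0$, and $H(\vartheta)>0$ for $\vartheta>\theta$. Exactly $l$ roots satisfy $\deg(y_i-\varphi)\le\theta$. With their conjugates they make $cl$ roots, whence $cl\le10$. Distinct tentacles on the same side have no root in common, and there are finitely many tentacles. A real branch at infinity on which $F$ is bounded has the form $y=\varphi+(\xi+o(1))|x|^\theta$ for some tentacle: truncate its expansion where the order of growth reaches $0$.

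\begin{proposition}\label{weights}
Let $T$ have $c=1$ and $l\ge3$. After subtracting an affine function of $x$ from $y$, we have $\varphi=a/x+O(x^{-2})$ and $\theta<-1$. Put $\tau=xy-a$. Write each polynomial as $\sum x^kP_k(\tau)$, and call the largest $k$ that occurs its weight. Let $h$ be the weight of $F$.
\begin{enumerate}[label={\textnormal{(\alph*)}}]
\item Every member has weight at least $1$.
\item If $l>3$, then $\gamma=P+\xi^2V'+\xi^4V$ with $V,V'$ linearly independent.
\item If $l=3$, then $\theta=-1-h/3$. Either $h\in\{3,4\}$ and $F_h=\tau^3V$, or $h\in\{1,2\}$ and $F_h=\tau^3V+\tau^4V'$ with $V,V'$ linearly independent. If $h=4$, a member whose linear part annihilates $V$ has weight $2$.
\end{enumerate}
\end{proposition}
\begin{proof}
We remove the terms of degrees $0$ and $1$ from $\varphi$. What remains is not zero, as $F$ is unbounded on $y=0$. So $\theta<-1$.

Let $n$ roots satisfy $\deg(y_i-\varphi)<-1$. Then $0<h=H(-1)\le10-2n$, so $n\le4$. If $n>l$, the one additional root is fixed by conjugation. Its difference with $\varphi$ then has an integer degree in $(\theta,-2]$, which gives the contradiction $H(-2)\le6-8$. So $n=l$. It follows that $h=-l(1+\theta)$ and that $F_h$ vanishes to order exactly $l$ at $\tau=0$. Moreover $h+2\deg F_h\le10$.

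(a) Suppose that on the curves $y=\xi|x|^{-s}$ the members $f$ and $g$ have leading terms $|x|^\alpha A(\xi)$ and $|x|^{-\beta}B(\xi)$, with $\alpha,\beta>0$. Up to sign, the leading coefficient of $J(f,g)$ is $AB\,(\log|A|^\beta|B|^\alpha)'$. It cannot change sign, so $AB$ has at most one real root.

Now let $g$ have weight at most $0$, with $g(0,0)=0$. Then $y$ divides $g$, so $B(0)=0$. As $dg\ne0$ on $y=0$, the monomial $y$ occurs in $g$ and $xy$ does not. Also $\alpha>0$ for every $s$, because $f$ is not constant on $y=0$. If the weight of $g$ is negative, take $s=-\deg\varphi$. Then $\beta>0$, and $A$ has a non-zero real root. If the weight is $0$, let $k\ge2$ be the least exponent such that $(xy)^k$ occurs in $g$, and take $s=k/(k-1)$. Then $\beta=s$, and $B$ comes from the two monomials $y$ and $(xy)^k$. So $B$ has a non-zero real root for at least one sign of $x$. Both cases are contradictory.

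(b) and (c). Suppose that $F_h=A(\tau)V$. Let $x^kB(\tau)$ be the top part of a member annihilating $V$, so that $1\le k<h$. Since
$$
J(x^hA,x^kB)=x^{h+k}(hAB'-kA'B),
$$
either $h+k$ is even or $B^h$ is proportional to $A^k$.

If $l=4$, then $h\le2$ and $F_h=\tau^4V$. So $h=2$, $k=1$, $\theta=-3/2$, and $B$ is proportional to $\tau^2$. This gives (b). If $l=3$, then $A$ has order $3$ at $0$, which rules out $h\le2$ and forces $k=2$ when $h=4$. Together with $h+2\deg F_h\le10$, this gives (c).
\end{proof}

\begin{proposition}\label{ramified}
If $c\ge2$ and $l\ge3$, then $l=3$. If moreover $c=2$ and $2\theta$ is an integer, then $\theta=-3/2$.
\end{proposition}
\begin{proof}
Since $cl\le10$, we may assume $c=2$. Let $\nu$ be the largest non-integer exponent of $\varphi$. Then $0=H(\theta)\le l\theta+l\nu+10-2l$. If $\nu<0$, this and $\theta<\nu$ give $l=3$ and $-5/6\le\theta<-1/2$. If $\nu=1/2$, then $\varphi$ agrees with a branch of a real parabola up to $O(|x|^{-1})$. Hence $\theta<-1$, which gives $l=3$ and $\theta\ge-11/6$.
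\end{proof}

Tentacles with $l=3$ come in \emph{pairs}. Indeed, let $n$ be the least common denominator of $1/c$ and $\theta$. Then $\gamma$ is a polynomial in $\xi^{n/c}$, so $n/c$ is $1$ or $3$. On substituting $|x|=s^{-n}$ in the parametrization of $T$, the map $F$ becomes a polynomial in $(s,\xi)$. The values $s<0$ give a second tentacle with the same $\gamma$. A pair accounts for $3c$ roots, and different pairs account for different roots.

We call the pair a \emph{fold} if $F$ approaches $\gamma$ from the same side along both tentacles. For $c=1$, Proposition \ref{weights}(c) shows that the pair is a fold exactly when $h$ is even, and that the leading coefficient of $\gamma$ is $\pm V$. If $c\le2$ and $\gamma$ does not lie in a line, then $n=c$ and $\theta=-1-1/c$. In that case $dx\wedge dy$ is a constant multiple of $ds\wedge d\xi$, so the pair is not a fold.

\begin{proposition}\label{twopairs}
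A pair with $c=1$ does not share its point on the line at infinity with another pair. There are at most two pairs.
\end{proposition}
\begin{proof}
The other pair would give three roots with $\deg(y_i-\varphi)\le0$, or six with $\deg(y_i-\varphi)\le1/2$. In both cases $h=H(-1)\le1$. But if $h=1$, then $\deg F_h=4$, so a fourth root has $\deg(y_i-\varphi)=-1$. The estimate then improves to $h\le0$, which is absurd.

Suppose that there are three pairs. They have $c=1$ and three distinct directions. So the leading form of $F$ is $\Pi^3V$ or $\Pi^3\lambda V$, where $\Pi$ is a product of three distinct linear forms, $\lambda$ is a linear form and $V$ is a constant vector. Here we used $\deg p\le9$. A member annihilating $V$ has degree $\delta\in\{7,8,9\}$. By Proposition \ref{weights}(c), its weight is at most $2$ in two of the directions, and at most $3$ in the third. Weight at most $k$ means that the direction is a zero of multiplicity at least $(\delta-k)/2$ of its leading form. Hence $\delta\ge2\lceil(\delta-2)/2\rceil+\lceil(\delta-3)/2\rceil$, which is false.
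\end{proof}

Next we complete $F$ to a branched covering. For each tentacle we add to $\R^2$ a boundary line with coordinate $\xi$, on which $F$ extends as $\gamma$. By the curve selection lemma, the extended map is proper. We orient the boundary so that $\R^2$ lies on its left.

Where $\gamma'\ne0$, the extended map is a local homeomorphism onto the left side of $\gamma$. Indeed, one component of $F$ is a coordinate along the boundary, and the other is strictly monotone on its level curves. We close each boundary line in one of four ways.
\begin{enumerate}[label={\textnormal{(\roman*)}}]
\item If $\gamma$ is injective, we attach the closed region of the plane on its right.
\item If $\gamma$ runs twice over an arc, as an even function of $\xi-\xi_0$, we identify the points with equal images.
\item If $\gamma$ is a cubic parametrization of a line with critical points $\xi_1<\xi_2$, we take $\xi_0<\xi_1$ with $\gamma(\xi_0)=\gamma(\xi_2)$. We identify the points of $[\xi_0,\xi_1]$ and $[\xi_1,\xi_2]$ with equal images, and then proceed as in (i).
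\item If $\gamma$ is a cubic with a node, we regard it as a complex polynomial. We attach the closed half-plane of $\mathbb C$ on the right of the oriented real axis, mapped by $\gamma$.
\end{enumerate}
By Propositions \ref{weights} and \ref{ramified}, this covers all tentacles. We call the attached closed sets \emph{caps}. The resulting surface $\Sigma$ is homeomorphic to a plane. The resulting map $\Phi:\Sigma\to\R^2$ is proper, and is a local homeomorphism outside a finite set. So it is a branched covering, of some degree $D\ge2$.

\begin{proposition}\label{cover}
There are exactly two pairs, and their images are lines $L_1,L_2$. There are distinct points $P_i\in L_i$ such that each tentacle of the $i$-th pair carries a marked point over $P_i$. Every branch point of $\Phi$ is marked and has local degree $2$.
\end{proposition}
\begin{proof}
The local degree of $\Phi$ at a point is half the number of arcs issuing from it in the preimage of a generic line through its image. If $\gamma-\gamma(\xi_0)$ vanishes to order $k$ at $\xi_0$, at most $k$ such arcs reach $\xi_0$ from $\R^2$. Hence tentacles with $l\ne3$ give no branching. A tentacle with $l=3$ of type (i) or (iii) has at most one possible branch point, of local degree at most $2$, and its image $P$ is the same for both tentacles of the pair. We mark these points, choosing $P$ arbitrarily if $\gamma$ is an embedding. At a cusp, the cap of angle zero contributes no arcs, so its tentacle has no branching.

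In type (iv), let $P$ be the node. Then $\gamma-P$ has two real roots and one non-real root. By the Gauss--Lucas theorem, both critical points lie in the open half-plane of the non-real root. So a cap has either branching $2$ and three preimages of $P$, or no branching and two preimages.

Let $\beta_i$ be the total branching of the $i$-th pair. In every case $P_i$ has at least $\beta_i+2$ preimages in its two caps, counted with multiplicity. The Riemann--Hurwitz formula gives $D=1+\sum\beta_i$. So there must be two pairs, and therefore $c\le2$ for both. The same count gives $P_1\ne P_2$.

Suppose that the image of the first pair is not a line. This pair is then not a fold, so its two caps cover the plane, and cover it three times in type (iv). Counting preimages of $P_2$ gives $\beta_1\ge2$, and $\beta_1\ge4$ in type (iv). But we have seen that $\beta_1\le1$ in type (i), and $\beta_1=2$ in type (iv). The second pair is treated in the same way.
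\end{proof}

Remove from $\Sigma$ the four half-plane caps of the pairs and the preimage of a large disc. Four components remain, and we call them \emph{gaps}. The \emph{angle} of a gap is the limit, at infinity, of the variation of $\arg\Phi$ across it. Let $\Lambda$ be the line through $P_1$ and $P_2$.

\begin{proposition}\label{gaps}
Both pairs have $c=1$. The lines $L_1,L_2,\Lambda$ have distinct directions. One gap contains no end of $\Phi^{-1}(\Lambda)$, and the opposite gap contains $2+k$ ends, where $k$ is the number of pairs with odd $h$.
\end{proposition}
\begin{proof}
We first show that a gap adjacent to a tentacle with $c=1$ has positive angle. Otherwise its image is a half-strip, so some member is bounded on it. For a suitable sign, a large $K$ and a small $\eta>0$, the gap contains the region
$$
K|x|^\theta\le\pm(y-\varphi)\le\eta/|x|,\qquad |x|\text{ large},
$$
on the side of the tentacle. Indeed, this region is connected and abuts on an end of the tentacle, and $|f|$ is large on it by the factorization of $f$. By Proposition \ref{weights}(a), no member is bounded there.

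The set $\Gamma=\Phi^{-1}([P_1,P_2])$ is a tree with $D$ edges and valences at most $2$, so it is a path. Its inner vertices are marked. Hence the marked points are consecutive vertices $v_1,\dots,v_4$, where $v_1,v_3$ belong to one pair and $v_2,v_4$ to the other. The rest of $\Phi^{-1}(\Lambda)$ consists of $2D$ rays. One starts at each end of $\Gamma$, and two start at each inner vertex, on opposite sides of $\Gamma$.

Let $\Omega_i$ be the cap at $v_i$. The caps are disjoint, so $\Omega_2$ and $\Omega_3$ contain no edge of $\Gamma$. Therefore $L_1,L_2$ are transversal to $\Lambda$, and $\Omega_2,\Omega_3$ contain rays starting at $v_2,v_3$. If the pair of $v_1$ is a fold, $\Omega_1$ contains a ray starting at $v_1$. If not, it contains an edge from $v_1$ to an unmarked end of $\Gamma$, and the ray starting there. So $\Omega_1$ and $\Omega_2$ are cyclically adjacent, and the number of rays between them is
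\begin{itemize}
\item $0$, if $v_1$ is an end of $\Gamma$;
\item $1$, if the pair of $v_1$ is not a fold;
\item $0$ or $2$, otherwise.
\end{itemize}
The same holds for $\Omega_4$ and $\Omega_3$. A gap with $n$ rays between caps of different pairs has angle $n\pi\pm\varepsilon$, where the sign depends on which pair comes first. Here $|\varepsilon|<\pi$, and $\varepsilon=0$ exactly when $L_1$ and $L_2$ are parallel.

Suppose that one pair has $c=2$. At most one root is then left outside the pairs. For a generic line, each end of its preimage outside the $\Omega_i$ is either a real half-branch of $f=0$, or lies in the cap of a tentacle with $l\le2$, and such a cap holds at most $l$ ends. So the remaining root gives at most two ends. Hence $2D\le6$, and $v_1,v_4$ are the ends of $\Gamma$. The two tentacles with $c=2$ run in the same oriented direction, so by Proposition \ref{twopairs} the pairs do not alternate. The cyclic order is thus $\Omega_1,\Omega_2,\Omega_4,\Omega_3$. The gaps following $\Omega_1$ and $\Omega_4$ have angles $\varepsilon$ and $-\varepsilon$, and these cannot both be positive.

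So both pairs have $c=1$, and they alternate. The order is $\Omega_1,\Omega_2,\Omega_3,\Omega_4$, and the rays in $\Omega_2,\Omega_3$ lie on the same side of $\Gamma$. The gap between them has no ray, and we may call its angle $\varepsilon>0$. The two neighbouring gaps have angles $n\pi-\varepsilon$, so each contains a ray. Hence $v_1,v_4$ are inner vertices, $D=5$, and these two gaps contain $4-k$ rays together. The last gap contains $10-4-(4-k)=2+k$ rays.
\end{proof}

\begin{theorem}\label{lower}
A polynomial local diffeomorphism $(p,q):\R^2\to\R^2$ with $\deg p\le9$ and $\deg q\le10$ is injective.
\end{theorem}
\begin{proof}
We continue with a supposed counterexample. Call the two gaps of Proposition \ref{gaps} \emph{small} and \emph{large}, respectively. Choose $f$ with its zero line close to $\Lambda$. Then $f$ has constant sign in the small gap, and $f=0$ has $2+k$ ends in the large gap. Take the asymptotes of the two pairs as coordinate axes, and let $h_1,h_2$ be the corresponding weights of $F$.

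Apart from the roots of the pairs, $f=0$ has a branch at infinity with $xy$ bounded only when some $h_i\le2$. It comes from the simple root of $f_{h_i}(\tau)$. Across it $f$ changes sign in two opposite gaps, so these are neither the small gap nor the large one.

The other branches belong to the edges of the Newton polygon of $f$ between two vertices. The first vertex is $(5,4)$, $(6,4)$, $(6,3)$ or $(7,3)$, for $h_1=1,2,3,4$ respectively, and the second is given in the same way by $h_2$ with the coordinates exchanged. For these branches the four gaps correspond to the four quadrants. A root of multiplicity $n$ of an edge polynomial gives at most $n$ ends in a quadrant, including those in caps, and gives none unless it is real.

If $d=9$, then $k=2$ and there are at most three such roots, which cannot give four ends. So $d=10$. For each odd $h_i$ there is one edge joining a vertex of degree $9$ to a vertex of degree $10$. It has no interior lattice point, so it gives at most one end in the large gap. Consequently the leading form $f_{10}$ has a real linear factor $\eta$, not proportional to $x$ or $y$, whose zero line crosses the quadrants of the large and the small gaps.

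The multiplicity of $\eta$ is even, since $f$ has constant sign in the small gap. It is at most $4$, since $x^3y^3$ divides $f_{10}$. If it were $4$, then $h_1=h_2=4$. As $\deg p\le9$, the lines $L_1,L_2$ would then both be parallel to the $q$-axis. So the multiplicity is $2$.

Let $p_\delta$ be the leading form of $p$, with $7\le\delta\le9$. As $5\nmid\delta$, the multiplicities of $\eta$ show that $p_\delta^{10}$ and $f_{10}^\delta$ are not proportional. So $J(p_\delta,f_{10})$ is not zero. It does not change sign, and hence $\delta=8$. By Proposition \ref{weights}(c), $p$ has weight at most $3$ along both axes. Thus $x^3y^3$ divides $p_8$, and $\eta$ has multiplicity $n\le2$ in $p_8$. Its multiplicity in $J(p_8,f_{10})$ is exactly $n+1$, so $n=1$.

We now use the coordinates $(x,\eta)$. After multiplying $p$ and $f$ by constants,
$$
p_8=x^7\eta+\cdots,\qquad f_{10}=x^8\eta^2+\cdots,
$$
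where the dots denote higher powers of $\eta$. The leading form of $p_xf_\eta-p_\eta f_x$ is $6x^{14}\eta^2+\cdots$, so this Jacobian is positive. The curve $p=0$ has a branch $\eta=\eta_0(x)=O(1)$, on which $p_\eta\sim x^7$. Put $A(x)=f(x,\eta_0(x))$. On the branch the Jacobian equals $-p_\eta A'$, so $xA'(x)<0$ for large $|x|$. Hence $A$ is bounded above at both ends. For fixed $\xi$,
$$
f(x,\eta_0+\xi/x)=A(x)+\xi B(x)+\xi^2x^6(1+o(1)),\qquad B=f_\eta(x,\eta_0)/x .
$$
Since $f$ is generic and $p_\eta\sim x^7$, we have $\deg B\ge6$. For a small $\xi$ of suitable sign, $f$ therefore tends to $-\infty$ along the end of this curve that lies in the small gap. But $f$ tends to $+\infty$ along the half-lines of that quadrant close to $\eta=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The examples are given by Corollary \ref{c10} and Theorem \ref{t711}. In all other cases either $m\le6$, or $m\le9$ and $n\le10$, and Theorems \ref{six} and \ref{lower} apply.
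\end{proof}

\end{document}
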